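\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{\bf A Short Proof of the ML Degree Formula\\ for the Grassmannian of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Friedman showed that the Grassmannian $\Gr(2,n)$ has maximum likelihood degree $(2^{n-1}-n)(n-3)!$.
We give a short proof that uses neither determinant evaluations nor toric geometry.
A telescoping sum turns the sum of the Pl\"ucker coordinates into a sum of squares, and the formula follows by counting odd subsets.
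\end{abstract}

\section{Introduction}
Several discrete statistical models are built from the Grassmannian of lines $\Gr(2,n)$.
They include the moduli space $\mathcal M_{0,n}$ of $n$ distinct labeled points on $\PP^1$ \cite{ST}, the squared Grassmannian \cite{DFRS}, and the positive Grassmannian \cite{Fri}.

This note concerns the last of these.
Its states are the pairs $i<j$ in $[n]=\{1,\ldots,n\}$, and a point with positive Pl\"ucker coordinates $x_{ij}$ gives the pair $i<j$ the probability $x_{ij}/\sum_{k<l}x_{kl}$.
If that pair is observed $u_{ij}$ times, the \emph{log-likelihood function} is
\[
L_u(x)\,=\,\sum_{i<j}u_{ij}\log(x_{ij})-\Big(\sum_{i<j}u_{ij}\Big)\log\Big(\sum_{i<j}x_{ij}\Big).
\]
Let $\mathcal H\subseteq\PP^{\binom n2-1}$ be the union of the coordinate hyperplanes and the hyperplane $\sum_{i<j}x_{ij}=0$.
The \emph{maximum likelihood degree} (ML degree) counts the complex critical points of $L_u$ on $\Gr(2,n)\backslash\mathcal H$ for generic $u$; see \cite{HS}.
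Ho\c{s}ten, Khetan and Sturmfels \cite{HKS} found it for $n=4,5$, and further values were obtained numerically in \cite{DFRS}.
Friedman determined it for all $n$:

\begin{theorem}[{\cite[Theorem 1.1]{Fri}}]\label{thm:main}
For $n\geq3$, the ML degree of $\Gr(2,n)$ equals $(2^{n-1}-n)(n-3)!$.
\end{theorem}

We give a simpler proof of Theorem~\ref{thm:main}.
The only earlier proof we know of is the one in \cite{Fri}, and we keep its first step, which reduces the problem to the Euler characteristic of the fibers of a map to $\mathcal M_{0,n}$.
The difficulty is to compute this number for \emph{every} fiber.
In \cite{Fri}, this is done with the theory of principal $A$-determinants \cite{ABB,GKZ} and the factorization of the principal $A$-determinant of the second hypersimplex \cite{CHKO}.
Each factor is expanded over the symmetric group and evaluated by a new refinement of the signed excedance enumerator of \cite{Siv}.
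We replace all of this by the identity \eqref{eq:squares} and inclusion--exclusion:
\begin{center}
\small
\begin{tabular}{lll}
\toprule
 & Proof in \cite{Fri} & Proof below\\
\midrule
Nondegeneracy & excedance enumerators & a telescoping sum\\
Topology of the fibers & principal $A$-determinant & inclusion--exclusion\\
The factor $2^{n-1}-n$ & volume of a hypersimplex & a count of odd subsets\\
\bottomrule
\end{tabular}
\end{center}

Both tools have precedents.
The identity \eqref{eq:squares} adapts an idea of Graham and Pollak \cite{GP}, who wrote the distance form of a tree as a sum of products of two linear forms, one product for each edge.
Our tree is a path with complex edge lengths.
Inclusion--exclusion over coordinate subspaces is standard, and Oldekop \cite{Old} used it to find ML degrees of toric models on second hypersimplices.
Our contribution is the observation that these two tools suffice for Theorem~\ref{thm:main}.

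Section~\ref{sec:proof} contains the proof.
It quotes only Huh's theorem and the two basic rules for Euler characteristics, on which \cite{Fri} also relies.
At the end of the section we recover the determinant formula of \cite{Fri} as a by-product.

\section{The ML Degree via Sums of Squares}\label{sec:proof}
Huh's theorem states that an irreducible projective variety $Y$, with $Y\backslash\mathcal H$ smooth and nonempty, has ML degree $(-1)^{\dim Y}\chi(Y\backslash\mathcal H)$; see \cite[Theorem 1]{Huh} or \cite[Theorem 1.7]{HS}.
The Grassmannian $\Gr(2,n)$ is smooth of even dimension, so its ML degree is $\chi(\Gr(2,n)\backslash\mathcal H)$.

We use two standard rules for the Euler characteristic of complex algebraic varieties \cite[Section 4.1]{Dim}.
It is \emph{additive} over finite partitions into locally closed subvarieties, and hence obeys inclusion--exclusion.
It is \emph{multiplicative}: if every fiber of a morphism $Y\to B$ has Euler characteristic $c$, then $\chi(Y)=c\cdot\chi(B)$.
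For instance, $\mathcal M_{0,3}$ is a point, and each fiber of the forgetful map $\mathcal M_{0,n}\to\mathcal M_{0,n-1}$ is $\PP^1$ minus $n-1$ points, so
\begin{equation}\label{eq:base}
\chi(\mathcal M_{0,n})=(-1)^{n-3}(n-3)!.
\end{equation}

A point of $\Gr(2,n)\backslash\mathcal H$ is the row span of a $2\times n$ matrix with pairwise independent columns.
The columns give $n$ distinct points of $\PP^1$, well defined up to $\mathrm{PGL}_2$.
As in \cite{Fri}, we consider the resulting morphism
\begin{equation}\label{eq:map}
\Gr(2,n)\backslash\mathcal H\longrightarrow\mathcal M_{0,n}.
\end{equation}
Any point of $\mathcal M_{0,n}$ can be represented by $(1:t_1),\ldots,(1:t_n)$ with distinct $t_i\in\CC$.
The points of $\Gr(2,n)$ with this configuration are the row spans of
\[
\begin{pmatrix}
\lambda_1&\lambda_2&\cdots&\lambda_n\\
\lambda_1t_1&\lambda_2t_2&\cdots&\lambda_nt_n
\end{pmatrix},\qquad \lambda_1,\ldots,\lambda_n\in\CC^*.
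\]
Their Pl\"ucker coordinates are $x_{ij}=(t_j-t_i)\lambda_i\lambda_j$.
Since $n\geq3$, each ratio $\lambda_i/\lambda_j$ can be read off from $x_{ik}/x_{jk}$ for a third index $k$.
The fiber of \eqref{eq:map} is therefore isomorphic to
\[
\mathcal F_t=\{\lambda\in\PP^{n-1}:\lambda_1\cdots\lambda_n\,f_t(\lambda)\neq0\},
\quad\textrm{where}\quad
f_t(\lambda)=\sum_{i<j}(t_j-t_i)\lambda_i\lambda_j.
\]
Setting some of the variables to zero in $f_t$ leaves a quadratic form of the same shape in the remaining variables.
Our key step diagonalizes all such forms.

\begin{proposition}\label{prop:squares}
Let $m\geq2$ and let $t_1,\ldots,t_m\in\CC$ be distinct.
Then a linear change of coordinates turns $\sum_{1\leq i<j\leq m}(t_j-t_i)\lambda_i\lambda_j$ into $z_1^2+\cdots+z_m^2$.
\end{proposition}

\begin{proof}
For $k\in[m]$, put $y_k=(\lambda_1+\cdots+\lambda_k)-(\lambda_{k+1}+\cdots+\lambda_m)$.
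These are coordinates on $\CC^m$, because $2\lambda_1=y_1+y_m$ and $2\lambda_k=y_k-y_{k-1}$ for $k\geq2$.
Substituting $t_j-t_i=\sum_{i\leq k<j}(t_{k+1}-t_k)$ gives
\begin{align}
4\sum_{i<j}(t_j-t_i)\lambda_i\lambda_j
&=\sum_{k=1}^{m-1}(t_{k+1}-t_k)\cdot4(\lambda_1+\cdots+\lambda_k)(\lambda_{k+1}+\cdots+\lambda_m)\nonumber\\
&=\sum_{k=1}^{m-1}(t_{k+1}-t_k)(y_m^2-y_k^2)\nonumber\\
&=(t_1-t_2)y_1^2+\cdots+(t_{m-1}-t_m)y_{m-1}^2+(t_m-t_1)y_m^2.\label{eq:squares}
\end{align}
All $m$ coefficients are nonzero, so it remains only to rescale the $y_k$.
\end{proof}

The Euler characteristic of a smooth quadric is classical.
We include a proof of the form we need.

\begin{lemma}\label{lem:quadric}
Let $Q_m=V(z_1^2+\cdots+z_m^2)\subseteq\PP^{m-1}$.
Then $c_m=\chi(\PP^{m-1}\backslash Q_m)$ equals $1$ for odd $m$ and $0$ for even $m$.
\end{lemma}

\begin{proof}
We have $c_1=1$.
For $m\geq2$, forgetting $z_m$ defines a morphism $Q_m\to\PP^{m-2}$.
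Points of $Q_{m-1}$ have one preimage and all other points have two, so $\chi(Q_m)=\chi(\PP^{m-2})+c_{m-1}=m-1+c_{m-1}$.
Thus $c_m=m-\chi(Q_m)=1-c_{m-1}$.
\end{proof}

\begin{example}
For $n=4$, the form $f_t$ defines a smooth quadric surface in $\PP^3$.
This surface meets the four coordinate planes in smooth conics, meets the six coordinate lines in two points each, and contains the four coordinate points.
Hence $\chi(\mathcal F_t)=c_4-4c_3+6c_2=-4$.
Multiplying by $\chi(\mathcal M_{0,4})=-1$ gives the ML degree $4$ found in \cite{HKS}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix distinct $t_1,\ldots,t_n\in\CC$.
For nonempty $S\subseteq[n]$, let
\[
U_S=\{\lambda\in\PP^{n-1}: f_t(\lambda)\neq0\textrm{ and }\lambda_i=0\textrm{ for all }i\notin S\}.
\]
The fiber $\mathcal F_t$ is $U_{[n]}$ with the coordinate hyperplanes removed.
By inclusion--exclusion,
\[
\chi(\mathcal F_t)=\sum_{\emptyset\neq S\subseteq[n]}(-1)^{n-|S|}\chi(U_S).
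\]
If $|S|=1$, then $U_S$ is empty, since $f_t$ has no square terms.
If $|S|\geq2$, then Proposition~\ref{prop:squares}, applied to $(t_i)_{i\in S}$, gives $\chi(U_S)=c_{|S|}$.
By Lemma~\ref{lem:quadric}, each subset of odd size at least $3$ therefore contributes $(-1)^{n-1}$, and all other subsets contribute $0$.
The set $[n]$ has $2^{n-1}$ subsets of odd size, and $n$ of them are singletons.
Hence every fiber of \eqref{eq:map} has Euler characteristic $(-1)^{n-1}(2^{n-1}-n)$.
Multiplicativity and \eqref{eq:base} now give
\[
\chi(\Gr(2,n)\backslash\mathcal H)=(2^{n-1}-n)(n-3)!,
\]
and this is the ML degree by Huh's theorem.
\end{proof}

The proof does not need the determinant computed in \cite[Proposition~2.1]{Fri}, but \eqref{eq:squares} explains its value.
Let $X$ be the symmetric $n\times n$ matrix with zero diagonal and entries $x_{ij}$ above the diagonal.
When $x_{ij}=t_j-t_i$, this is the Hessian of $f_t$.
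The substitution $\lambda\mapsto y$ has determinant $2^{n-1}$, so with $t_{n+1}=t_1$ we obtain
\[
\det(X)\,=\,4^{n-1}\prod_{k=1}^n\frac{t_k-t_{k+1}}{2}\,=\,(-1)^{n-1}2^{n-2}\,x_{12}x_{23}\cdots x_{n-1,n}x_{1n}.
\]
Replacing $x_{ij}$ by $\lambda_i\lambda_jx_{ij}$ multiplies the first and last expressions by $(\lambda_1\cdots\lambda_n)^2$.
They thus agree on a dense subset of $\Gr(2,n)$, and hence everywhere on it.
For real $t_1<\cdots<t_n$, the displayed formula is the path case of the determinant of the distance matrix of a weighted tree, due to Bapat, Kirkland and Neumann \cite{BKN}.

\end{document}
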